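\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\dual}{\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lmu}{\mathrm{L}\mu}
\newcommand{\loopg}{\mathrm{loop}}
\newcommand{\dn}[1]{#1^{\downarrow}}
\newcommand{\up}[1]{#1^{\uparrow}}
\newcommand{\case}[1]{\smallskip\noindent-- \emph{Case} #1:}

\title{Game Logic and Modal $\mu$-Calculus with Finite Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

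\begin{document}
\maketitle

\begin{abstract}
First-order game logic is known to be as expressive as the first-order modal
$\mu$-calculus, whose variable hierarchy therefore collapses at two variables.
Both facts rest on a control variable with as many values as the translation
requires. This paper determines exactly how many values are needed. With $m$
control values, all $\mu$-calculus formulas with $k$ propositional variables are
expressible in game logic iff $k\le m$. They are all expressible with $p\ge2$
propositional variables iff $k\le\max\{p,(p-1)m\}$. In particular, no finite
control suffices for equi-expressivity or for the collapse.

The same thresholds hold over finite acyclic Kripke structures. In the converse
direction, game logic with a single control bit is contained in no level of the
propositional variable hierarchy.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} expresses recursion through names. In
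$\mu X.\varphi$ and $\nu X.\varphi$, the propositional variable $X$ marks the
places at which evaluation returns to the fixpoint. Names may be reused, and the
formulas that get by with $k$ of them form level $k$ of the \emph{variable
hierarchy}.

Game logic \cite{Parikh} has no such names. Each subgame has one exit, and
repetition is the only form of recursion. This places game logic inside the
second level of the variable hierarchy \cite{Pauly,Berwanger}. Berwanger,
Gr\"adel and Lenzi \cite{BGL} proved that the hierarchy is strict, and so
separated the two propositional logics.

Abou El Wafa and Platzer \cite{AP22} showed that the separation disappears once
object variables can be assigned. The two first-order logics are equi-expressive,
and two propositional variables suffice for every formula. Their translation
records the pending fixpoint in a fresh \emph{control variable}. It spends one
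control value per fixpoint operator, or one Boolean variable per operator if only
the constants $0,1$ are available. Later versions of the result
\cite{AP24,AP25} also allow an unbounded amount of auxiliary state. So the two
extremes, no control and unbounded control, are understood.

This paper gives the exact bounds between these extremes
(Theorem~\ref{thm:main}). With $m$ control values, the $k$-variable fragment of
the $\mu$-calculus translates
\[
\begin{array}{lcl}
\text{into game logic} & \text{iff} & k\le m,\\[2pt]
\text{into the $p$-variable fragment, $p\ge2$,} & \text{iff} & k\le\max\{p,(p-1)m\}.
\end{array}
\]
Thus $\lceil\log_2k\rceil$ fresh Boolean variables are enough for the translation
into game logic, however many fixpoint operators a formula has, and fewer are
not. Letting $m$ grow recovers the equi-expressivity and the collapse of
\cite{AP22}. Setting $m=1$ in the second line recovers the hierarchy theorem of
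\cite{BGL}.

The main work is in the lower bounds. A formula may look ahead arbitrarily far
with tests, and may borrow other object variables as temporary storage, so a
control value need not stand for any particular fixpoint. The proof therefore
counts information. A subgame learns only $m$ bits per position from its
continuation, whereas the hard formula has to pass on $k$ bits. By induction on
the game, there is always a state whose contribution the game overlooks.

There are three contributions. The first is a pair of translations that reuse
control values (Section~\ref{sec:upper}). The second is a matching lower bound,
valid against formulas with arbitrary assignments and quantifiers
(Section~\ref{sec:lower}). The third shows that control cannot be compiled away
with boundedly many propositional variables (Section~\ref{sec:prop}). This also
explains why the lower bounds cannot be obtained by removing the control and
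appealing to \cite{BGL}.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. For a monotone map $\Gamma$ on a power set,
$\mu Z.\Gamma(Z)$ is its least and $\nu Z.\Gamma(Z)$ its greatest fixpoint. The
letter $\sigma$ ranges over $\mu$ and $\nu$. Two standard facts are used
\cite{AN}. The \emph{rolling rule} says that, for monotone $\Gamma$ and $\Delta$,
\[
W=\sigma Z.\Gamma(\Delta(Z))\quad\text{implies}\quad
\Delta(W)=\sigma E.\Delta(\Gamma(E)).
\]
\emph{Beki\v{c}'s principle} says that the least (greatest) solution of a finite
monotone system of equations is obtained by solving for one unknown at a time, in
any order, with least (greatest) fixpoints and substituting the results.

\section{Structures, Syntax and Semantics}

\subsection{The Two Logics}

A \emph{structure} has a set $\Sc$ of states. It interprets every literal
$\lambda$ as a set of states and every transition symbol $a$ as a relation on
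states. The literals include $\top$ and $\bot$ and are closed under negation. For
$U\subseteq\Sc$, let $a(U)$ be the set of states with an $a$-successor in $U$.

Formulas of the \emph{$\mu$-calculus} are given by
\[
\varphi::=\lambda\mid X\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid
\dia a\varphi\mid[a]\varphi\mid\mu X.\varphi\mid\nu X.\varphi .
\]
Their usual denotation under a valuation $\Omega$ is $\sem\varphi^\Omega$. A
\emph{$k$-variable formula} uses at most $k$ propositional variables, each of
which may be bound any number of times. Formulas and games of \emph{game logic}
are given by
\[
\psi::=\lambda\mid\lnot\psi\mid\psi\lor\psi\mid\dia\gamma\psi,\qquad
\gamma::=a\mid{?\psi}\mid\gamma\cup\gamma\mid\gamma;\gamma\mid\gamma^*\mid\gamma^\dual .
\]
A game maps a goal $U\subseteq\Sc$ to Angel's winning region $\gamma(U)$:
\begin{gather*}
(?\psi)(U)=\sem\psi\cap U,\qquad
(\gamma\cup\delta)(U)=\gamma(U)\cup\delta(U),\qquad
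(\gamma;\delta)(U)=\gamma(\delta(U)),\\
\gamma^*(U)=\mu Z.(U\cup\gamma(Z)),\qquad
\gamma^\dual(U)=\Sc\setminus\gamma(\Sc\setminus U),
\end{gather*}
and $\sem{\dia\gamma\psi}=\gamma(\sem\psi)$. Demon's choice $\cap$ and repetition
${}^\times$ are the duals of $\cup$ and ${}^*$, so that
$\gamma^\times(U)=\nu Z.(U\cap\gamma(Z))$. Closed formulas are \emph{equivalent}
in a structure if they denote the same set.

The first-order setting is that of \cite{AP22}. States map an infinite set of
object variables into a first-order domain, and the literals are first-order
literals. In an \emph{assignment structure}, two constants name distinct elements
and all assignments $y:=\theta$ are transitions. Nondeterministic assignments
$y:=*$ provide quantifiers. Further transitions may be arbitrary relations on
states, and transitions are closed under renaming of object variables.

\subsection{Control}

\begin{definition}
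Suppose $\Sc=\Sc_0\times C$. A \emph{control with $m$ values} consists of $m$
distinct elements of $C$, called $1,\dots,m$, together with the assignments
$c:=i$ and the conditions $c=i$ and $c\ne i$ on the second component. A set of
states is \emph{independent} if it has the form $U_0\times C$. The control is
\emph{spare} for $\varphi$ if all literals of $\varphi$ denote independent sets
and $a(U)$ is independent for every transition $a$ of $\varphi$ and every
independent $U$.
\end{definition}

In an assignment structure, call an object variable \emph{spare} for $\varphi$ if
it occurs in no literal of $\varphi$ and is independent of every transition of
$\varphi$ in the sense of \cite{AP22}. That is, giving the variable the same new
value in both states of a transition yields a transition again. If closed terms
name $q$ distinct elements, then $b$ spare variables form a spare control with
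$q^b$ values. Here $c:=i$ abbreviates $b$ assignments and $c=i$ abbreviates $b$
equations. For $b=0$ they are trivial.

\begin{theorem}[Exact control]\label{thm:main}
Let $q\ge2$, $b\ge0$, $m=q^b$, $k\ge1$ and $p\ge2$. Consider all assignment
structures in which closed terms name $q$ distinct elements, and in each of them
all closed $k$-variable formulas that have $b$ spare variables.
\begin{enumerate}
\item All these formulas are equivalent to game logic formulas iff $k\le m$.
\item All these formulas are equivalent to $p$-variable formulas iff
$k\le\max\{p,(p-1)m\}$.
\end{enumerate}
Every failure is witnessed by a structure $\Af_{q,b}$ that depends only on $q$
and $b$, and a formula $\Phi_k$ that depends only on $k$.
\end{theorem}

The competing formulas in the negative cases may use any object variables,
assignments, quantifiers and tests. Since $k$ is arbitrary, game logic is
strictly weaker than the $\mu$-calculus over $\Af_{q,b}$, and the variable
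hierarchy over $\Af_{q,b}$ is infinite. The unbounded supply of control values
assumed in \cite{AP22} can therefore not be replaced by any finite supply.

\section{Equi-Expressivity with Enough Control}\label{sec:upper}

This section proves the positive halves of Theorem~\ref{thm:main}. Fix a
structure with a control that is spare for the formulas to be translated.

For a set $U$ and a control value $i$, let $U^i=(c:=i)(U)$. This set is
independent, and $U^i=U$ if $U$ is independent. Let $U[i\mapsto E]$ be the set
that coincides with $E$ on states with control value $i$ and with $U$ on all
other states.

\begin{lemma}[Independence]\label{lem:indep}
If $\Omega$ takes independent values, then $\sem\varphi^\Omega$ is independent and
\[
\sem{\sigma X.\varphi}^\Omega=\sigma E.\sem\varphi^{\Omega[X\mapsto E^i]}.
\]
\end{lemma}

\begin{proof}
Independent sets are closed under complements, arbitrary unions and the
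modalities of $\varphi$. The first claim follows by induction on $\varphi$, using
transfinite approximation for fixpoints. For the second, the left side is
independent, so it is a fixpoint of the map on the right. Conversely, every
fixpoint $E$ of that map is independent by the first claim. Hence $E=E^i$, and
$E$ is a fixpoint of $E\mapsto\sem\varphi^{\Omega[X\mapsto E]}$.
\end{proof}

\begin{lemma}[Rolling]\label{lem:roll}
If $\Delta$ is monotone and all its values are independent, then
\[
\bigl(\sigma Z.\,U[i\mapsto\Delta(Z)]\bigr)^i=\sigma E.\,\Delta(U[i\mapsto E]).
\]
\end{lemma}

\begin{proof}
Let $W=\sigma Z.\,U[i\mapsto\Delta(Z)]$. The right side is $\Delta(W)$ by the
rolling rule. From $W=U[i\mapsto\Delta(W)]$ it follows that
$W^i=\Delta(W)^i=\Delta(W)$.
\end{proof}

\subsection{Embedding the $\mu$-Calculus Into Game Logic}

The translation is that of \cite{AP22}, except that bound variables are not
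renamed apart. A control value then belongs to a name and is shared by all
operators that bind this name. Define
\begin{align*}
\loopg^\mu_i(\delta)&\equiv c:=i;\ (?c=i;\delta)^*;\ ?c\ne i,\\
\loopg^\nu_i(\delta)&\equiv c:=i;\ ((?c=i)^\dual;\delta)^\times;\ (?c\ne i)^\dual .
\end{align*}
Unfolding the semantics gives
\begin{equation}\label{eq:loop}
\loopg^\sigma_i(\delta)(U)=\bigl(\sigma Z.\,U[i\mapsto\delta(Z)]\bigr)^i .
\end{equation}
For a formula $\varphi$ in the variables $X_1,\dots,X_k$ define a game
$\varphi^\flat$ by
\begin{align*}
\lambda^\flat&\equiv{?\lambda};(?\bot)^\dual, &
(\varphi\lor\chi)^\flat&\equiv\varphi^\flat\cup\chi^\flat, &
(\dia a\varphi)^\flat&\equiv a;\varphi^\flat,\\
X_i^\flat&\equiv c:=i, &
(\varphi\land\chi)^\flat&\equiv\varphi^\flat\cap\chi^\flat, &
([a]\varphi)^\flat&\equiv a^\dual;\varphi^\flat,
\end{align*}
and $(\sigma X_i.\varphi)^\flat\equiv\loopg^\sigma_i(\varphi^\flat)$.

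\begin{proposition}[Embedding]\label{prop:game}
Suppose the control has $m\ge k$ values. For $U\subseteq\Sc$ let
$\Omega_U(X_i)=U^i$. Then $\varphi^\flat(U)=\sem\varphi^{\Omega_U}$. In
particular, a closed $\varphi$ is equivalent to $\dia{\varphi^\flat}\top$.
\end{proposition}

\begin{proof}
Use induction on $\varphi$, for all $U$ at once. Only the case
$\sigma X_i.\varphi$ is not immediate. By the induction hypothesis and
Lemma~\ref{lem:indep}, all values of $\varphi^\flat$ are independent. So
\eqref{eq:loop} and Lemma~\ref{lem:roll} give
\[
(\sigma X_i.\varphi)^\flat(U)=\sigma E.\,\varphi^\flat(U[i\mapsto E])
=\sigma E.\sem\varphi^{\Omega_U[X_i\mapsto E^i]}.
\]
By Lemma~\ref{lem:indep} this is $\sem{\sigma X_i.\varphi}^{\Omega_U}$.
\end{proof}

\subsection{Saving Propositional Variables}

One propositional variable can store $m$ independent sets, one at each control
value. A further variable is kept in reserve so that a stored set can be replaced.

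\begin{proposition}[Compression]\label{prop:compress}
Suppose the control has $m$ values and $k\le(p-1)m$. Then every closed
$k$-variable formula for which the control is spare is equivalent to a
$p$-variable formula.
\end{proposition}

\begin{proof}
Name the given variables $X_{g,i}$ with $g\in[p-1]$ and $i\in[m]$, and the new
ones $Z_1,\dots,Z_p$. For each injection $f:[p-1]\to[p]$ define a translation
$\varphi^f$. It fixes literals and commutes with $\lor$, $\land$ and modalities.
Further,
\begin{align*}
X_{g,i}^f&\equiv\dia{c:=i}Z_{f(g)},\\
(\sigma X_{g,i}.\varphi)^f&\equiv\dia{c:=i}\,\sigma Z_h.
\bigl((c=i\land\varphi^{f'})\lor(c\ne i\land Z_{f(g)})\bigr),
\end{align*}
where $h$ is the index outside the range of $f$, and $f'$ is $f$ changed to
$f'(g)=h$.

Let $\Omega_f(X_{g,i})=\Omega(Z_{f(g)})^i$. Then
$\sem{\varphi^f}^\Omega=\sem\varphi^{\Omega_f}$ by induction on $\varphi$, for
all $f$ and $\Omega$. In the fixpoint case put $U=\Omega(Z_{f(g)})$ and
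$\Delta(W)=\sem{\varphi^{f'}}^{\Omega[Z_h\mapsto W]}$. By the induction
hypothesis, $\Delta$ has independent values and
\[
\Delta(U[i\mapsto E])=\sem\varphi^{\Omega_f[X_{g,i}\mapsto E^i]}.
\]
Lemmas~\ref{lem:roll} and~\ref{lem:indep} now give the claim. If $\varphi$ is
closed, then $\sem{\varphi^f}^\Omega$ does not depend on $\Omega$, so the free
variables of $\varphi^f$ can be replaced by $\bot$.
\end{proof}

For $k\le p$ no translation is needed. This completes the positive halves of
Theorem~\ref{thm:main}.

\section{Inexpressibility with Too Little Control}\label{sec:lower}

Fix $k\ge2$. The lower bounds are first proved in structures that keep data and
control apart. Section~\ref{sec:fo} realizes these inside an assignment
structure.

\subsection{The Hard Formula}

Let $n=2^{k+1}k^2$. The indices range over $i,g\in[k]$, $l\in\{0,\dots,k\}$ and
$j\in[n]$. Take distinct transition symbols $o$, $u_{ilj}$, $v_{gilj}$ and
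$w_{lj}$, and let $A_i$ and $B_{lj}$ be the least solution of
\begin{align*}
A_i&=\dia o\top\lor\bigvee_{l,j}\dia{u_{ilj}}B_{lj}, &
B_{0j}&=M_{0j}, &
B_{lj}&=\dia{w_{lj}}B_{lj}\lor M_{lj}\quad(l\ge1),
\end{align*}
where $M_{lj}$ abbreviates $\bigwedge_{g}\bigvee_{i\ne l}\dia{v_{gilj}}A_i$. Each
symbol $e$ among the $u$, $v$, $w$ that occurs here is followed by a unique
predicate, its \emph{target} $P_e$.

\begin{lemma}\label{lem:hard}
$A_1$ is defined by a closed $k$-variable formula $\Phi_k$.
\end{lemma}

\begin{proof}
For $I\subseteq[k]$ define formulas $A_i^I$ and $B_{lj}^I$ with free variables
among $\{X_i:i\in I\}$, by recursion on $k-|I|$. Let $A_i^I\equiv X_i$ if
$i\in I$, and otherwise
\[
A_i^I\equiv\mu X_i.\Bigl(\dia o\top\lor
\bigvee_{l,j}\dia{u_{ilj}}B_{lj}^{I\cup\{i\}}\Bigr).
\]
Let $M_{lj}^I$ be $M_{lj}$ with each $A_i$ replaced by $A_i^I$. Put
$B_{0j}^I\equiv M_{0j}^I$. For $l\ge1$ put
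$B_{lj}^I\equiv\mu Y.(\dia{w_{lj}}Y\lor M_{lj}^I)$, where $Y$ is one of
$X_1,\dots,X_k$ that is not free in $M_{lj}^I$. Such a variable exists: take
$X_i$ with $i\notin I$ if $I\ne[k]$, and take $X_l$ if $I=[k]$. By Beki\v{c}'s
principle, $\Phi_k\equiv A_1^\emptyset$ defines $A_1$.
\end{proof}

\subsection{Block Structures}

Fix finite nonempty sets $D$ of \emph{data values} and $C$ of \emph{control
values}, and put $m=|C|$. Fix a countable set of \emph{main} transition symbols
that contains the symbols of all the $\Phi_k$.

Blocks and points are defined inductively. A \emph{point} is a pair $(t,d)$ of a
block and a data value. A \emph{block} $t$ assigns to each $d\in D$ and each main
symbol $e$ a finite set $t(d,e)$ of previously constructed points, with only
finitely many of these sets nonempty. The blocks of these points are
\emph{below} $t$, and so are all blocks below those. No block is below itself.

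The \emph{block structure} has the states $(t,d,c)$ with $c\in C$. A main symbol
$e$ leads from $(t,d,c)$ to $(t',d',c)$ iff $(t',d')\in t(d,e)$. In addition,
every relation on $D\times C$ is a \emph{local} transition, which acts on $(d,c)$
and leaves $t$ unchanged. Every subset of $D\times C$ is a literal. A formula can
thus read and rewrite data and control at will. The predicates $A_i$ and $B_{lj}$
do not depend on $c$ and are regarded as sets of points.

The \emph{section} of a set $U$ of states at $t$ is
$U_t=\{(d,c):(t,d,c)\in U\}$. There are $2^{m|D|}$ possible sections. A
\emph{family} is a finite set $\Rc$ of sets of states. Two blocks $t,t'$
\begin{itemize}
\item \emph{agree on $\Rc$} if $V_t=V_{t'}$ for all $V\in\Rc$;
\item are \emph{$\Rc$-alike} if $e(V)_t=e(V)_{t'}$ for all $V\in\Rc$ and all main
symbols $e$.
\end{itemize}

The family $\Rc(\varphi,\Omega)$ collects the sets about which a $\mu$-calculus
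formula asks along main transitions. It is empty for literals and variables, is
the union of the two families for $\lor$ and $\land$, and is unchanged by local
modalities. For main symbols $e$ and for fixpoints,
\begin{align*}
\Rc(\dia e\varphi,\Omega)&=\Rc(\varphi,\Omega)\cup\{\sem\varphi^\Omega\},\\
\Rc([e]\varphi,\Omega)&=\Rc(\varphi,\Omega)\cup\{\Sc\setminus\sem\varphi^\Omega\},\\
\Rc(\sigma X.\varphi,\Omega)&=
\Rc\bigl(\varphi,\Omega[X\mapsto\sem{\sigma X.\varphi}^\Omega]\bigr).
\end{align*}

\begin{lemma}[Locality]\label{lem:local}
Suppose $t$ and $t'$ are $\Rc(\varphi,\Omega)$-alike and
$\Omega(X)_t=\Omega(X)_{t'}$ for every free variable $X$ of $\varphi$. Then $t$
and $t'$ agree on $\{\sem\varphi^\Omega\}\cup\Rc(\varphi,\Omega)$.
\end{lemma}

\begin{proof}
Define a formula $\varphi^{\Omega,t}$ without main symbols, to be evaluated on
the finite state set $D\times C$. If $\varphi$ begins with a main modality, it is
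the literal $(\sem\varphi^\Omega)_t$. For fixpoints,
$(\sigma X.\chi)^{\Omega,t}\equiv\sigma X.\chi^{\Omega[X\mapsto W],t}$ with
$W=\sem{\sigma X.\chi}^\Omega$. The operation commutes with all other constructs.
For $\Rc(\varphi,\Omega)$-alike blocks, the formulas $\varphi^{\Omega,t}$ and
$\varphi^{\Omega,t'}$ are identical. Agreement on $\sem\varphi^\Omega$ therefore
follows from the claim that
\begin{equation}\label{eq:frozen}
(\sem\varphi^{\Omega'})_t=\sem{\varphi^{\Omega,t}}^{\Omega'_t}
\end{equation}
whenever $\Omega'$ coincides with $\Omega$ on all blocks below $t$. Here
$\Omega'_t(X)=\Omega'(X)_t$.

The states in blocks below $t$ are closed under all transitions. So every formula
has the same denotation under $\Omega$ and $\Omega'$ on those blocks. Prove
\eqref{eq:frozen} by induction on $\varphi$, for all $\Omega$ and $\Omega'$.
Literals, variables, connectives and local modalities are immediate.

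\case{$\dia e\chi$ or $[e]\chi$ with $e$ main}
The section at $t$ depends only on the denotation of $\chi$ below $t$, which is
the same under $\Omega$ and $\Omega'$.

\case{$\mu X.\chi$}
Let $W$ and $W'$ be its denotations under $\Omega$ and $\Omega'$. For
$F\subseteq D\times C$, let $W'[F]$ be $W'$ with its section at $t$ replaced by
$F$. This set coincides with $W$ below $t$. The induction hypothesis gives
\[
\bigl(\sem\chi^{\Omega'[X\mapsto W'[F]]}\bigr)_t=\Gamma(F),
\quad\text{where}\quad
\Gamma(F)=\sem{\chi^{\Omega[X\mapsto W],t}}^{\Omega'_t[X\mapsto F]}.
\]
Taking $F=W'_t$ shows that $W'_t$ is a fixpoint of $\Gamma$. Now let $F$ be the
least fixpoint of $\Gamma$, so that $W'[F]\subseteq W'$. Then
$\sem\chi^{\Omega'[X\mapsto W'[F]]}\subseteq W'[F]$. This holds at $t$ by the
displayed equation, and at all other blocks by monotonicity. Hence
$W'\subseteq W'[F]$, and $W'_t=F$ as required.

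\case{$\nu X.\chi$} Dual.

\smallskip
Agreement on $\Rc(\varphi,\Omega)$ follows by a second induction on $\varphi$. At
a main modality, apply the part just proved to its argument. At a fixpoint, that
part shows that the new value of the bound variable has equal sections at $t$ and
$t'$, so the induction hypothesis applies to the body.
\end{proof}

\begin{definition}
A family $\Rc$ \emph{narrowly determines} a family $\Rc'$ if the blocks can be
colored with at most $2^{(k-1)|D|}$ colors such that any two $\Rc$-alike blocks
of the same color agree on $\Rc'$. A family is \emph{narrow} if it narrowly
determines itself.
\end{definition}

By Lemma~\ref{lem:local}, $\Rc(\varphi,\Omega)$ is narrow whenever $\varphi$ has
at most $r$ free variables and $rm<k$. The color of a block is the tuple of
sections of these variables.

\subsection{Hidden Points}

\begin{definition}
Let $P$ be one of the predicates $A_i$, $B_{lj}$. A family $\Rc$ \emph{hides} a
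point $x$ \emph{in $P$} if $x\in P$ and, for all $V\in\Rc$ and $c\in C$ with
$(x,c)\in V$, there is a point $y\notin P$ with $(y,c)\in V$. The family
\emph{hides an $A$-point} if it hides some point in some $A_i$, and likewise for
$B$-points.
\end{definition}

A point hidden in $P$ by a family is hidden by every subfamily. A point hidden in
$P$ by several families is hidden by their union. Hidden points arise as follows.
\begin{equation}\label{eq:hide}
\text{If $t,t'$ agree on $\Rc$, $(t,d)\in P$ and $(t',d)\notin P$, then $\Rc$
hides $(t,d)$ in $P$.}
\end{equation}

A hidden point can be added as a successor without being noticed, provided that
enough points outside $P$ are present already.

\begin{lemma}[Switches]\label{lem:switch}
Let $\Rc^*$ be a family and $E$ a finite set of symbols that have targets. For
each $e\in E$ let a point $x_e\in P_e$ be given. Then there are blocks $t_S$, for
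$S\subseteq D\times E$, with the following properties.
\begin{enumerate}
\item The point $(t_S,d)$ has no successors along main symbols outside $E$. For
$e\in E$, it satisfies $\dia eP_e$ iff $(d,e)\in S$.
\item Let $\Rc\subseteq\Rc^*$. If $\Rc$ hides $x_e$ in $P_e$ for every $e$ that
occurs in the symmetric difference $S\mathbin\triangle S'$, then $t_S$ and
$t_{S'}$ are $\Rc$-alike.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $V\in\Rc^*$ and $c\in C$, choose a point $y\notin P_e$ with $(y,c)\in V$
if there is one. Let $N_e$ be the finite set of chosen points. For $e\in E$ put
$t_S(d,e)=N_e\cup\{x_e\}$ if $(d,e)\in S$, and $t_S(d,e)=N_e$ otherwise. Leave
all other successor sets empty. Then (1) is clear. For (2), suppose $\Rc$ hides
$x_e$ and $(x_e,c)\in V\in\Rc$. Some $y\in N_e$ has $(y,c)\in V$ as well, so the
presence of $x_e$ does not affect $e(V)$.
\end{proof}

The symbols in $E$ are called \emph{switches}, and $S$ is a \emph{setting}. Each
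of the next three lemmas uses one kind of symbol as switches. In each, $\Rc^*$ is
the union of the families in the statement.

\begin{lemma}[Returning]\label{lem:return}
If $\Rc$ hides a $B$-point and narrowly determines $\Rc'$, then $\Rc'$ hides an
$A$-point.
\end{lemma}

\begin{proof}
Let $\Rc$ hide $x$ in $B_{lj}$. Use the $k$ switches $u_{1lj},\dots,u_{klj}$, all
with the point $x$. The blocks $t_S$ are pairwise $\Rc$-alike, and
$(t_S,d)\in A_i$ iff $(d,u_{ilj})\in S$. There are $2^{k|D|}$ settings and fewer
colors. So there are $S\ne S'$ such that $t_S$ and $t_{S'}$ agree on $\Rc'$.
Without loss of generality some $(d,u_{ilj})$ lies in $S\setminus S'$. By
\eqref{eq:hide}, $\Rc'$ hides $(t_S,d)$ in $A_i$.
\end{proof}

Different families may hide different points in different $A_i$. The conjunction
in $M_{lj}$ combines these into a single point hidden by all of them.

\begin{lemma}[Merging]\label{lem:merge}
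For $g\in[k]$ let $\Rc_g$ be a narrow family that hides a point $x_g$ in
$A_{i_g}$. Let $l\in\{0,\dots,k\}\setminus\{i_1,\dots,i_k\}$. Then, for at least
$2k$ indices $j$, the family $\Rc_1\cup\dots\cup\Rc_k$ hides a point in $B_{lj}$.
\end{lemma}

\begin{proof}
Use the switches $v_{gi_glj}$ with the points $x_g$, for all $g$ and $j$. A
setting amounts to a tuple $S=(S_1,\dots,S_k)$ of subsets of $D\times[n]$, and
\[
(t_S,d)\in B_{lj}\quad\text{iff}\quad(d,j)\in S_1\cap\dots\cap S_k .
\]
Settings that differ only in component $g$ yield $\Rc_g$-alike blocks. Let $h_g$
be a coloring that witnesses that $\Rc_g$ is narrow. Call $(d,j)$
\emph{$g$-pinned at $S$} if $(d,j)\in S'_g$ for every setting $S'$ that differs
from $S$ at most in component $g$ and has $h_g(t_{S'})=h_g(t_S)$.

Choose $S$ uniformly at random, and condition on all components except $S_g$. The
coloring $h_g$ partitions the choices for $S_g$ into classes. If all members of a
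class of density $\rho$ share $z$ elements, then $\rho\le2^{-z}$. So the expected
number of $g$-pinned pairs is at most
\[
\sum_{\text{classes}}\rho\log_2(1/\rho)\le\log_2(\text{number of classes})\le(k-1)|D| .
\]
The expected size of $S_1\cap\dots\cap S_k$ is $2^{-k}n|D|=2k^2|D|$. Hence, for
some $S$, at least $(2k^2-k(k-1))|D|\ge2k|D|$ pairs lie in this intersection and
are $g$-pinned for no $g$. These pairs involve at least $2k$ different indices
$j$.

Let $(d,j)$ be such a pair and let $g\in[k]$. There is a setting $S'$ that
differs from $S$ only in component $g$, has the same $h_g$-color, and satisfies
$(d,j)\notin S'_g$. The blocks $t_S$ and $t_{S'}$ agree on $\Rc_g$, and
$(t_{S'},d)\notin B_{lj}$. By \eqref{eq:hide}, $\Rc_g$ hides $(t_S,d)$ in
$B_{lj}$. As $g$ was arbitrary, so does the union.
\end{proof}

The loops along $w_{lj}$ make it possible to stay among the $B$-predicates for
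any number of steps, where more colors can be tolerated.

\begin{lemma}[Waiting]\label{lem:wait}
Let $\Rc_0\subseteq\dots\subseteq\Rc_s$ be families. Suppose the blocks are
colored with fewer than $2^{2k|D|}$ colors such that, for all $r<s$, any two
$\Rc_r$-alike blocks of the same color agree on $\Rc_{r+1}$. Suppose also that,
for some $l\ge1$, the family $\Rc_0$ hides a point in $B_{lj}$ for $2k$ indices
$j$. Then $\Rc_s$ hides a $B$-point.
\end{lemma}

\begin{proof}
For each of these indices $j$, let $r(j)$ be maximal such that $\Rc_{r(j)}$ hides
some point $x_j$ in $B_{lj}$. Use the $2k$ switches $w_{lj}$ with the points
$x_j$. Then $(t_S,d)\in B_{lj}$ iff $(d,w_{lj})\in S$. There are $2^{2k|D|}$
settings, so some $S\ne S'$ yield blocks of the same color.

Choose $(d,w_{lj})\in S\mathbin\triangle S'$ with $r(j)$ minimal, and assume by
symmetry that it lies in $S$. By minimality, $\Rc_{r(j)}$ hides the points of all
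switches that occur in $S\mathbin\triangle S'$. So $t_S$ and $t_{S'}$ are
$\Rc_{r(j)}$-alike. If $r(j)<s$, they agree on $\Rc_{r(j)+1}$. That family then
hides $(t_S,d)$ in $B_{lj}$ by \eqref{eq:hide}, contrary to the maximality of
$r(j)$. Hence $r(j)=s$.
\end{proof}

The empty family is narrow. It hides an $A$-point, namely any point with an
$o$-successor, and so it also hides a $B$-point by Lemma~\ref{lem:merge}. Two
more consequences are needed.

\begin{corollary}[Unions]\label{cor:union}
If $\Rc_1$ and $\Rc_2$ are narrow and each hides an $A$-point, then every narrow
$\Rc\subseteq\Rc_1\cup\Rc_2$ hides an $A$-point.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:merge} for $\Rc_1,\Rc_2,\dots,\Rc_2$ and $l=0$ shows that $\Rc$
hides a $B$-point. Apply Lemma~\ref{lem:return}.
\end{proof}

Say that a set $U$ of states \emph{differs everywhere} from $\Phi_k$ if for all
$d$ and $c$ there is a block $t$ such that $(t,d,c)$ lies in exactly one of $U$
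and $\sem{\Phi_k}$. Let $\Omega_\emptyset$ assign $\emptyset$ to all variables.

\begin{corollary}[Separation]\label{cor:sep}
If $\Rc(\varphi,\Omega_\emptyset)$ hides an $A$-point, then
$\sem\varphi^{\Omega_\emptyset}$ differs everywhere from $\Phi_k$.
\end{corollary}

\begin{proof}
Let $\Rc=\Rc(\varphi,\Omega_\emptyset)$. By Lemma~\ref{lem:local}, any two
$\Rc$-alike blocks agree on $\Rc$ and on $\sem\varphi^{\Omega_\emptyset}$. So
$\Rc$ is narrow, and by Lemma~\ref{lem:merge} it hides a point $x$ in some
$B_{0j}$. Use the single switch $u_{10j}$ with the point $x$. The empty and the
full setting yield $\Rc$-alike blocks, at which $\varphi$ has the same section.
But $\Phi_k$ is false throughout the first block and true throughout the second.
\end{proof}

\subsection{The Lower Bound for Game Logic}

\begin{proposition}\label{prop:lowergame}
If $m<k$, then every game logic formula differs everywhere from $\Phi_k$ in the
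block structure.
\end{proposition}

\begin{proof}
First remove compound tests. Assign to each formula $\psi$ a game $\hat\psi$ with
the constant value $\sem\psi$. For a literal take $?\lambda;(?\bot)^\dual$.
Translate $\lnot$ by ${}^\dual$ and $\lor$ by $\cup$. Translate $\dia\gamma\psi$
by $\gamma';\hat\psi$, where $\gamma'$ is $\gamma$ with each test $?\chi$
replaced by $\hat\chi\cap{?\top}$. Tests of literals are local transitions. After
pushing ${}^\dual$ inwards, every formula thus denotes $\gamma(\emptyset)$ for a
game $\gamma$ built from atomic games $e$ and $e^\dual$ by $\cup$, $\cap$, $;$,
${}^*$ and ${}^\times$.

Such a game has the usual translation $\gamma^\sharp$ into a $\mu$-calculus
formula with one free variable $X$, which denotes $\gamma(U)$ when $X$ denotes
$U$. The atomic games become $\dia eX$ and $[e]X$, and the choices become $\lor$
and $\land$. With fresh bound variables $Y$,
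\[
(\gamma;\delta)^\sharp\equiv\gamma^\sharp[\delta^\sharp/X],\quad
(\gamma^*)^\sharp\equiv\mu Y.(X\lor\gamma^\sharp[Y/X]),\quad
(\gamma^\times)^\sharp\equiv\nu Y.(X\land\gamma^\sharp[Y/X]).
\]
Put $\Rc(\gamma,U)=\Rc(\gamma^\sharp,\Omega_\emptyset[X\mapsto U])$. All these
families are narrow, because $m<k$. By Corollary~\ref{cor:sep} it suffices to
show that $\Rc(\gamma,U)$ hides an $A$-point. This is proved by induction on
$\gamma$, for all $U$ at once.

\case{$e$ or $e^\dual$}
The family is $\emptyset$, $\{U\}$ or $\{\Sc\setminus U\}$. The empty family
narrowly determines it, with $U_t$ as the color of $t$. Apply
Lemma~\ref{lem:return}.

\case{$\gamma\cup\delta$ or $\gamma\cap\delta$}
The family is $\Rc(\gamma,U)\cup\Rc(\delta,U)$. Apply the induction hypothesis
and Corollary~\ref{cor:union}.

\case{$\gamma;\delta$}
For capture-free substitution, an induction on $\varphi$ gives
\[
\Rc(\varphi[\chi/X],\Omega)\subseteq
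\Rc(\varphi,\Omega[X\mapsto\sem\chi^\Omega])\cup\Rc(\chi,\Omega).
\]
So the family is contained in $\Rc(\gamma,\delta(U))\cup\Rc(\delta,U)$, and the
induction hypothesis and Corollary~\ref{cor:union} apply again.

\case{$\gamma^*$ or $\gamma^\times$}
The family is $\Rc(\gamma,\gamma^*(U))$ or $\Rc(\gamma,\gamma^\times(U))$, which
the induction hypothesis covers.
\end{proof}

\subsection{The Lower Bound for Few Variables}

With $p$ variables, the body of a fixpoint can receive $pm$ bits per point, which
may well exceed $k$. The fixpoint formula itself receives only $(p-1)m$ bits.
Lemma~\ref{lem:wait} bridges the part of the body that lies between one fixpoint
operator and the next.

\begin{proposition}\label{prop:lowermu}
If $2\le p<k$ and $(p-1)m<k$, then every closed $p$-variable formula differs
everywhere from $\Phi_k$ in the block structure.
\end{proposition}

\begin{proof}
Work with the variables $X_1,\dots,X_p$. A closed formula $\psi$ is equivalent to
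$\mu X_1.\psi$. By Corollary~\ref{cor:sep} it therefore suffices to show that
$\Rc(\theta,\Omega)$ hides an $A$-point for every fixpoint formula
$\theta\equiv\sigma X.\varphi$ and every $\Omega$. Proceed by induction on
$\theta$, and let $\Omega'=\Omega[X\mapsto\sem\theta^\Omega]$.

\emph{Step 1: the inner fixpoints.}
For $g\in[p]$ let $\mathcal Q_g$ be the union of the families
$\Rc(\theta',\Omega')$, where $\theta'$ ranges over those maximal fixpoint
subformulas of $\varphi$ whose outermost operator binds $X_g$. None of these
$\theta'$ has $X_g$ free. By Lemma~\ref{lem:local}, any union of some of their
families is narrow: color a block by the sections of the $p-1$ sets
$\Omega'(X_h)$ with $h\ne g$. The induction hypothesis and repeated use of
Corollary~\ref{cor:union} show that $\mathcal Q_g$ hides a point in some
$A_{i_g}$. This also holds if $\mathcal Q_g$ is empty.

\emph{Step 2: merging.}
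Since $p<k$, there is an $l\in[k]\setminus\{i_1,\dots,i_p\}$. Apply
Lemma~\ref{lem:merge} to the list $\mathcal Q_1,\dots,\mathcal Q_p$, extended to
length $k$ by repeating the last family with its point. It shows that
$\Rc_0=\mathcal Q_1\cup\dots\cup\mathcal Q_p$ hides a point in $B_{lj}$ for $2k$
indices $j$.

\emph{Step 3: the rest of the body.}
List the occurrences of main modalities in $\varphi$ that lie outside all its
fixpoint subformulas, inner ones before outer ones. Let their arguments be
$\chi_1,\dots,\chi_s$. Let $V_r$ be $\sem{\chi_r}^{\Omega'}$ for a diamond and
its complement for a box, and put $\Rc_r=\Rc_0\cup\{V_1,\dots,V_r\}$. Then
$\Rc_s=\Rc(\theta,\Omega)$ and $\Rc(\chi_r,\Omega')\subseteq\Rc_{r-1}$.

Color a block by the sections of $\Omega'(X_1),\dots,\Omega'(X_p)$. This uses at
most $2^{pm|D|}$ colors, and $pm\le2(p-1)m<2k$. Apply Lemma~\ref{lem:local} to
the maximal fixpoint subformulas and to $\chi_1,\dots,\chi_{r+1}$. It shows that
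$\Rc_r$-alike blocks of the same color agree on $\Rc_{r+1}$. By
Lemma~\ref{lem:wait}, $\Rc(\theta,\Omega)$ hides a $B$-point.

\emph{Step 4: returning.}
The formula $\theta$ has at most $p-1$ free variables, so $\Rc(\theta,\Omega)$ is
narrow. By Lemma~\ref{lem:return} it hides an $A$-point.
\end{proof}

\subsection{Assignment Structures}\label{sec:fo}

The formula $\Phi_k$ does not depend on $D$. This makes it possible to treat all
object variables that a competing formula mentions as data or control.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The positive halves were proved in Section~\ref{sec:upper}. For the negative
halves, let $\Af_{q,b}$ have the domain $Q=\{0,\dots,q-1\}$ and a constant for
each element. List the object variables as $c_1,\dots,c_b,y_1,y_2,\dots$ and put
$C=Q^b$.

Assign distinct positive integers $\#(N,t)$ to the countably many pairs in which
$N\ge1$ and $t$ is a block over $D=Q^N$. For $d\in Q^N$ and $c\in C$, let
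$[N,t,d,c]$ be the following state. The variables $c_1,\dots,c_b$ have the values
$c$, and $y_1,\dots,y_N$ have the values $d$. For $r>N$, the value of $y_r$ is
$1$ if $\#(N,t)$ divides $r$, and $0$ otherwise. The eventual period of this
sequence determines $N$ and $t$, so all these states are distinct.

Interpret a main symbol $e$ as
\[
\bigl\{([N,t,d,c],[N,t',d',c]):(t',d')\in t(d,e)\bigr\}.
\]
Add all renamings of main symbols and all deterministic and nondeterministic
assignments. The variables $c_1,\dots,c_b$ are spare for $\Phi_k$.

Let $\psi$ be a game logic formula or a closed $p$-variable formula. Choose $N$
so that every variable that $\psi$ mentions or renames is among
$c_1,\dots,c_b,y_1,\dots,y_N$. The states $[N,t,d,c]$ for this $N$ are closed
under all transitions of $\psi$ and $\Phi_k$, so both formulas can be evaluated
on these states alone. They form a copy of the block structure with $D=Q^N$ and
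$m=q^b$. The literals of $\psi$ are literals of this structure, and its
assignments are local transitions. A renamed main symbol is the composition of a
local transition, the main symbol and another local transition, and can be
replaced by this sequence. Propositions~\ref{prop:lowergame}
and~\ref{prop:lowermu} now show that $\psi$ is not equivalent to $\Phi_k$ in the
negative cases of (1) and (2), respectively.
\end{proof}

\section{Propositional Logics with Control}\label{sec:prop}

Let $\GL[m]$ be propositional game logic extended by $c:=i$ and $c=i$ for
$i\in[m]$. It is interpreted on the product of a Kripke structure with $[m]$,
whose original transitions preserve $c$. A formula holds at a state $s$ of the
Kripke structure if it holds at $(s,1)$. Thus $\GL[1]$ is Parikh's game logic on
Kripke structures. Let $\Lmu[p,m]$ be the $p$-variable $\mu$-calculus with the
same extension, and let $\Lmu[k]=\Lmu[k,1]$. Write $\le$ for inclusion of
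expressive power.

\begin{corollary}\label{cor:prop}
Let $k,m\ge1$ and $p\ge2$. Then $\Lmu[k]\le\GL[m]$ iff $k\le m$, and
$\Lmu[k]\le\Lmu[p,m]$ iff $k\le\max\{p,(p-1)m\}$. The same holds over finite
acyclic Kripke structures.
\end{corollary}

\begin{proof}
Use Propositions~\ref{prop:game} and~\ref{prop:compress}, and
Propositions~\ref{prop:lowergame} and~\ref{prop:lowermu} with $|D|=1$. Every
point generates a finite acyclic Kripke structure.
\end{proof}

One might expect $\GL[m]$ to lie in a level of the variable hierarchy that
depends on $m$, just as $\GL[1]\le\Lmu[2]$. This is false already for $m=2$.

The proof uses the \emph{entanglement} of a finite directed graph \cite{BG}. A
robber picks a starting vertex while all cops are off the graph. In each round at
most one cop moves, and only to the robber's current vertex. Then the robber must
follow an edge to a vertex without a cop. The entanglement is the least number of
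cops that can prevent an infinite play. The following result is cited.

\begin{theorem}[Berwanger, Gr\"adel and Lenzi \cite{BGL}]\label{thm:bgl}
Let $G$ be a finite strongly connected graph of entanglement $r$. Its edges can
be labeled with transition symbols such that, for some vertex $v$, no
$\mu$-calculus formula with fewer than $r$ variables holds exactly at the states
that simulate $v$.
\end{theorem}

\begin{theorem}[One control bit]\label{thm:bit}
There is no $k$ with $\GL[2]\le\Lmu[k]$. Hence, for $k\ge2$,
$\GL[m]\le\Lmu[k]$ iff $m=1$.
\end{theorem}

\begin{proof}
Let $r=k+1$ and take the complete $r$-ary tree of height $r$, with root
$\varepsilon$. The graph $G$ has two vertices $\dn s$ and $\up s$ for each node
$s$. Its edges are $\up\varepsilon\to\dn\varepsilon$, the edges $\dn s\to\up s$
for all leaves $s$, and
\[
\dn s\to\dn z,\qquad\up z\to\dn s,\qquad\up z\to\up s
\qquad\text{for every child $z$ of $s$.}
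\]
This graph is strongly connected. Let $H_s$ be the set of vertices that belong to
the subtree of $s$.

\emph{The entanglement of $G$ is at least $r$.}
Suppose there are fewer than $r$ cops, and the robber arrives at $\dn s$ while
$H_s$ contains no cop. Let $h$ be the height of $s$. The claim is that he can
stay in $H_s$ and either play forever, or reach $\up s$ after a moment at which
at least $h$ cops were in $H_s$.

For a leaf he moves to $\up s$. Otherwise he picks one of the $r$ children $z$
for which $H_z$ contains no cop, and follows the strategy for $z$. Suppose this
brings him to $\up z$. If $\dn s$ is free, he returns there and starts again. If
not, the cop on $\dn s$ was placed during his last visit and has stayed there
since. So at some moment $H_s$ held $(h-1)+1$ cops. He then moves to $\up s$,
which is free because he has not yet visited it. This proves the claim. At the
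root the second alternative is impossible, so the robber plays forever.

\emph{Simulation is definable in $\GL[2]$.}
Fix any labeling, and let $e(v,v')$ be the label of the edge $v\to v'$. The sets
of states that simulate the vertices form the greatest solution of the equations
$X_v=\bigwedge_{v\to v'}\dia{e(v,v')}X_{v'}$. For a leaf $s$ put
$\gamma_s\equiv e(\dn s,\up s)$. For any other node put
\[
\gamma_s\equiv\loopg^\nu_1\Bigl(\bigcap_{z\text{ child of }s}
e(\dn s,\dn z);\gamma_z;
\bigl((e(\up z,\dn s);c:=1)\cap(e(\up z,\up s);c:=2)\bigr)\Bigr).
\]
Each $\gamma_s$ preserves independent sets, and all values of the loop body are
independent. For independent $Y$, equation \eqref{eq:loop} and
Lemma~\ref{lem:roll} show that $\gamma_s(Y)$ is the greatest independent solution
$E$ of
\[
E=\bigcap_z e(\dn s,\dn z)\Bigl(\gamma_z\bigl(e(\up z,\dn s)(E)\cap
e(\up z,\up s)(Y)\bigr)\Bigr).
\]
By induction and Beki\v{c}'s principle, $\gamma_s(Y)$ is therefore the
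$\dn s$-component of the greatest solution of the equations for
$H_s\setminus\{\up s\}$ when $X_{\up s}=Y$.

It follows that $\dia{(e(\up\varepsilon,\dn\varepsilon);\gamma_\varepsilon)^\times}\top$
defines $X_{\up\varepsilon}$. All other components are defined in turn, going
down the tree, by $X_{\dn s}=\dia{\gamma_s}X_{\up s}$ and by the equations for
the vertices $\up z$. So every component is definable in $\GL[2]$. For the
labeling of Theorem~\ref{thm:bgl}, one of them is not definable in $\Lmu[k]$. The
last assertion follows with $\GL[1]\le\Lmu[2]$ \cite{Pauly,Berwanger}.
\end{proof}

\section{Related Work}

The closest work is that of Abou El Wafa and Platzer. Their first-order
equi-expressivity theorem \cite{AP22} is the starting point here, and the games
$\loopg^\sigma_i$ are theirs. They later obtained a propositional counterpart in
which sabotage takes the role of the control variable \cite{AP24}, and used it to
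treat first-order neighborhood structures \cite{AP25}. These papers also compare
proof calculi, which the present paper does not.

The strictness of the variable hierarchy and its connection with entanglement are
due to Berwanger, Gr\"adel and Lenzi \cite{BGL,BG}. Belkhir and Santocanale
\cite{BS} proved that the hierarchy is also infinite for the games
$\mu$-calculus. The idea of neutralizing modalities by adding irrelevant
successors, which underlies Lemma~\ref{lem:switch}, goes back to \cite{BGL}.
Section~\ref{sec:lower} uses no result of that paper. Its pattern of $k$ central
predicates surrounded by many others is modeled on bramble arguments for
tree-width \cite{ST}. The graphs in Theorem~\ref{thm:bit} adapt the double-tree
examples that separate entanglement from tree-width \cite{BGKR}.

For deterministic programs, auxiliary variables make while loops universal
\cite{BJ} and cannot be dispensed with \cite{KT}. Kosaraju \cite{Kosaraju} proved
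a hierarchy for multi-level exits, and ten Cate and Kapp\'e \cite{tCK} showed
that no finite set of regular control flow operations generates all deterministic
control flow. Those results compare programs by their executions. The lower
bounds here compare formulas by truth alone, and allow alternation and tests that
look ahead.

\section{Conclusion}

The control behind the equi-expressivity of first-order game logic and the
first-order modal $\mu$-calculus has been measured exactly. Game logic needs one
control value per propositional variable. A $\mu$-calculus with $p$ variables and
$m$ control values captures the variable hierarchy up to level
$\max\{p,(p-1)m\}$ and no further. Conversely, one control bit already takes game
logic outside every level of the propositional hierarchy.

These bounds are exact in the number of variables. The formulas $\Phi_k$ have
many more than $k$ fixpoint operators, so the least sufficient control as a
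function of the number of operators, or of formula length, remains open.

\begin{thebibliography}{99}

\bibitem{AP22} N.~Abou El Wafa and A.~Platzer.
First-order game logic and modal $\mu$-calculus. arXiv:2201.10012, 2022.

\bibitem{AP24} N.~Abou El Wafa and A.~Platzer.
Complete game logic with sabotage. In \emph{LICS}, 2024. arXiv:2404.09873.

\bibitem{AP25} N.~Abou El Wafa and A.~Platzer.
Differential equations as fixpoints and games. arXiv:2504.03495, 2025.

\bibitem{AN} A.~Arnold and D.~Niwi\'nski.
\emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.

\bibitem{BS} W.~Belkhir and L.~Santocanale.
The variable hierarchy for the games $\mu$-calculus. arXiv:0710.2419, 2007.

\bibitem{Berwanger} D.~Berwanger.
Game logic is strong enough for parity games. \emph{Studia Logica} 75, 2003.

\bibitem{BG} D.~Berwanger and E.~Gr\"adel.
Entanglement -- a measure for the complexity of directed graphs with applications
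to logic and games. In \emph{LPAR 2004}, LNCS 3452, 2005.

\bibitem{BGKR} D.~Berwanger, E.~Gr\"adel, {\L}.~Kaiser and R.~Rabinovich.
Entanglement and the complexity of directed graphs.
\emph{Theoretical Computer Science} 463, 2012.

\bibitem{BGL} D.~Berwanger, E.~Gr\"adel and G.~Lenzi.
The variable hierarchy of the $\mu$-calculus is strict.
\emph{Theory of Computing Systems} 40, 2007.

\bibitem{BJ} C.~B\"ohm and G.~Jacopini.
Flow diagrams, Turing machines and languages with only two formation rules.
\emph{Communications of the ACM} 9, 1966.

\bibitem{tCK} B.~ten Cate and T.~Kapp\'e.
Algebras for deterministic computation are inherently incomplete.
\emph{Proc.\ ACM Program.\ Lang.} 9 (POPL), 2025.

\bibitem{Kosaraju} S.~R. Kosaraju.
Analysis of structured programs.
\emph{Journal of Computer and System Sciences} 9, 1974.

\bibitem{Kozen} D.~Kozen.
Results on the propositional $\mu$-calculus.
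\emph{Theoretical Computer Science} 27, 1983.

\bibitem{KT} D.~Kozen and W.-L.~D. Tseng.
The B\"ohm--Jacopini theorem is false, propositionally. In \emph{MPC}, 2008.

\bibitem{Parikh} R.~Parikh.
Propositional game logic. In \emph{FOCS}, 1983.

\bibitem{Pauly} M.~Pauly.
\emph{Logic for Social Software}. PhD thesis, University of Amsterdam, 2001.

\bibitem{ST} P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B} 58, 1993.

\end{thebibliography}

\end{document}
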